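\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newtheorem{mainth}{Theorem}
\newtheorem{maincor}[mainth]{Corollary}
\newtheorem{mainprob}[mainth]{Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{note}{Note}

\title{Zara graphs of rank at least seven fall into five families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be a Zara graph, that is, a finite graph in which all maximal cliques have the same size and every vertex outside a maximal clique has the same number of neighbours in it. Suppose that $\Gamma$ is reduced and coconnected and has rank at least $7$. We prove that $\Gamma$ is the collinearity graph of a classical polar space, a graph $VO^+_{2m}(q)$, a graph $NO^+_{2m}(2)$, or the complement of a lattice graph or of a triangular graph. If the lines of $\Gamma$ have more than two points, rank $6$ suffices.
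\end{abstract}

\section{The main result}\label{s1}

Let $\Gamma$ be a finite non-complete graph. We call its maximal cliques {\em generators} and write $x^\perp$ for the set formed by a vertex $x$ and its neighbours. The graph $\Gamma$ is a {\em Zara graph} if there are integers $K$ and $e$ such that
\begin{itemize}
\item[(Z1)] every generator has $K$ vertices;
\item[(Z2)] every vertex outside a generator $C$ has exactly $e$ neighbours in $C$.
\end{itemize}
These axioms, introduced by Zara \cite{Zara}, retain two numerical properties of the collinearity graph of a finite polar space and make no reference to lines.

We say that $\Gamma$ is {\em irreducible} if it is {\em coconnected} (its complement is connected) and {\em reduced} ($x^\perp=y^\perp$ only if $x=y$). Every Zara graph is built from irreducible ones by replacing vertices with cliques, taking joins and adding universal vertices, so only the irreducible ones need to be classified. A {\em flat} of $\Gamma$ is an intersection of one or more generators. The {\em rank} of $\Gamma$ is the largest length $r$ of a chain $F_0\subset F_1\subset\dots\subset F_r$ of flats. In an irreducible Zara graph, the smallest flat containing a given edge is called a {\em line}.

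The following irreducible Zara graphs of rank $r\geq 3$ are well known (see \cite{Zara,BKW,BVM}). Here and below $[m]:=(q^m-1)/(q-1)$.
\begin{itemize}
\item[(a)] The collinearity graph of a non-degenerate classical polar space of rank $r$ over $\FF_q$. Here $(K,e)=([r],[r-1])$.
\item[(b)] The graph $VO^+_{2r-2}(q)$. Its vertices are the vectors of $\FF_q^{2r-2}$, two of them being adjacent when their difference is singular for a fixed hyperbolic quadratic form. Here $(K,e)=(q^{r-1},q^{r-2})$.
\item[(c)] The graph $NO^+_{2r}(2)$. Its vertices are the non-singular vectors of a hyperbolic quadratic form on $\FF_2^{2r}$, two of them being adjacent when they are orthogonal. Here $(K,e)=(2^{r-1},2^{r-2})$.
\item[(d)] The complement of the lattice graph $L_2(r+1)$. Here $(K,e)=(r+1,r-1)$.
\item[(e)] The complement of the triangular graph $T(2r+2)$. Here $(K,e)=(r+1,r-1)$.
\end{itemize}

Our main result extends the classification of finite polar spaces of high rank to Zara graphs.

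\begin{mainth}\label{main}
Let $\Gamma$ be an irreducible Zara graph of rank $r$. Suppose that $r\geq 7$, or that $r=6$ and the lines of $\Gamma$ have more than two points. Then $\Gamma$ is one of the graphs {\rm (a)--(e)}.
\end{mainth}

The proof occupies Sections \ref{s3} and \ref{s4}.

\begin{note}
The general structure theory of Zara graphs is due to Zara \cite{Zara}, Blokhuis \cite{Blok} and Blokhuis, Kloks and Wilbrink \cite{BKW}. It shows that an irreducible Zara graph is strongly regular and that its generators are perfect matroid designs. Characterization theorems have been given by Blokhuis and Brouwer \cite{BB} and by Blokhuis and Wilbrink \cite{BW}. To the best of our knowledge, no classification has previously been obtained from a lower bound on the rank alone. The obstacle is that perfect matroid designs, which include all Steiner systems, are themselves unclassified. The new step is Theorem \ref{types}, which shows that only three kinds of them can occur.
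\end{note}

\begin{note}
Some hypothesis on the rank is needed. Every finite generalized quadrangle with more than two points per line is an irreducible Zara graph of rank $2$. In rank $3$ there are sporadic examples, such as the McLaughlin graph, with $(K,e)=(5,2)$, and the graph on $126$ vertices of \cite{BB}, with $(K,e)=(6,2)$.
\end{note}

Theorem \ref{main} has consequences which involve only the two constants of the definition.

\begin{maincor}\label{cor1}
An irreducible Zara graph with $e>5(K-e)^{4/5}$ is one of the graphs {\rm (a)--(e)}.
\end{maincor}
\begin{proof}
As $e>0$, the rank $r$ is at least $2$. Suppose that $r\leq 6$. By \eqref{rec} below, there are integers $n_2\geq\dots\geq n_r\geq1$ with $K-e=n_2\cdots n_r$ and $e=1+n_r+n_rn_{r-1}+\dots+n_r\cdots n_3$. Then $K-e\leq n_2^5$ and $e\leq 5(K-e)/n_2\leq 5(K-e)^{4/5}$, a contradiction. Hence Theorem \ref{main} applies.
\end{proof}

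\begin{maincor}\label{cor2}
For every $\varepsilon>0$, all but finitely many irreducible Zara graphs with $e\geq\varepsilon K$ are among the graphs {\rm (a)--(e)}.
\end{maincor}
\begin{proof}
By Corollary \ref{cor1}, an exception has $K\leq(5/\varepsilon)^5$. By \eqref{par} and \eqref{Trec} below, its number of vertices is bounded in terms of $K$.
\end{proof}

We do not know whether the bounds in Theorem \ref{main} are best possible.

\begin{mainprob}
Is there an irreducible Zara graph of rank $4$, $5$ or $6$ other than {\rm (a)--(e)}?
\end{mainprob}

\paragraph{Plan of the paper.} Section \ref{s2} collects known facts on perfect matroid designs and Zara graphs. In Section \ref{s3} we bound a certain ratio $\kappa$ from below for designs which are not locally projective. In Section \ref{s4} we bound the same ratio from above by means of eigenvalues, and the comparison yields Theorem \ref{main}.

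\section{Basic notions and known results}\label{s2}

\subsection{Perfect matroid designs}

We follow Oxley \cite{Ox} for matroid terminology. A {\em perfect matroid design} ({\em design} for short) is a simple matroid in which the size of a flat depends only on its rank; see Deza \cite{Deza}. Flats of rank $2$ and $3$ are {\em lines} and {\em planes}.

Let $M$ be a design of rank $r\geq2$. For $1\leq j\leq r$, contracting a flat of rank $r-j$ and simplifying gives a design $M_j$ of rank $j$. Say that $M_j$ has $K_j$ points and $h_j$ hyperplanes, that its hyperplanes have $e_j$ points and, for $j\geq2$, that its lines have $n_j+1$ points. These numbers do not depend on the chosen flat. We have $K_1=h_1=1$, $e_1=0$ and, for $j\geq 2$,
\begin{equation}\label{rec}
K_j=1+n_jK_{j-1},\qquad e_j=1+n_je_{j-1},\qquad h_j=h_{j-1}K_j/e_j .
\end{equation}
Thus $R_j:=K_j-e_j=n_2n_3\cdots n_j$.

We call $(n_2,\dots,n_r)$ the {\em type} of $M$. Projective and affine spaces of order $q$ have types $(q,\dots,q)$ and $(q,\dots,q,q-1)$. Passing to a hyperplane deletes the first entry of the type, and contracting a point deletes the last one. So {\em every block of consecutive entries of a type is again a type}. In a design of type $(n_j,n_{j+1})$, lines have $n_{j+1}+1$ points and points lie on $n_j+1$ lines. Joining a point to a line not through it, and counting all lines, we get
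\begin{equation}\label{div}
n_j\geq n_{j+1},\qquad n_{j+1}+1 \mid n_j(n_j+1).
\end{equation}

For $j\geq2$ put $\kappa_j:=(K_j-1)/e_j$, so that $\kappa_2=n_2$ and $\kappa_{j+1}=n_{j+1}K_j/(1+n_{j+1}e_j)$. Each of the inequalities $n_{j+1}\leq\kappa_{j+1}$ and $\kappa_{j+1}\leq\kappa_j$ is equivalent to $n_{j+1}\leq\kappa_j$. By \eqref{div} and induction,
\begin{equation}\label{mono}
n_2=\kappa_2\geq\kappa_3\geq\dots\geq\kappa_r .
\end{equation}

\subsection{The flats of a Zara graph}

The material in this subsection and the next belongs to the structure theory of \cite{Zara,Blok,BKW}. We include proofs, in the form in which we need the results.

Let $\Gamma$ be a Zara graph and put $R:=K-e$. We write $X^\perp:=\bigcap_{x\in X}x^\perp$ and denote by $\langle X\rangle$ the smallest flat containing a clique $X$. If a flat $F$ is not a generator, its {\em residue} is the graph induced on $F^\perp\setminus F$. This is a Zara graph with constants $K-|F|$ and $e-|F|$, and it has no {\em universal} vertex, namely no vertex adjacent to all others.

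\begin{lemma}\label{matroid}
The flats contained in a generator $C$ are the flats of a matroid $M(C)$, whose hyperplanes are the sets $x^\perp\cap C$ for $x\notin C$. Non-adjacent vertices lie in the same number of generators.
\end{lemma}
\begin{proof}
Let $x\notin C$ and $H=x^\perp\cap C$. By (Z2), two generators containing $H$ meet exactly in $H$. So $H$ is a flat and $\langle H,x\rangle$ is a generator. Every flat properly contained in $C$ lies in a set of this form, and these sets all have size $e$. Hence they are the maximal proper flats of $C$.

If $x$ and $y$ are non-adjacent, then $D\mapsto\langle y^\perp\cap D,y\rangle$ maps the generators on $x$ to those on $y$, and the analogous map in the other direction is its inverse. This proves the last claim.

It remains to check that the flats of $C$ covering a flat $F\subset C$ partition $C\setminus F$. Passing to the residue of $F$, we must show that $y\in\langle x\rangle$ implies $\langle y\rangle=\langle x\rangle$ when there is no universal vertex. Choose $w\notin y^\perp$. Every generator on $x$ contains $y$, so $w\notin x^\perp$. Thus $x$, $w$ and $y$ lie in equally many generators, and $x$ and $y$ lie in the same ones.
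\end{proof}

Note that all cocircuits of $M(C)$, that is, all complements of hyperplanes, have size $R$.

\begin{lemma}\label{coconn}
If $\Gamma$ is coconnected, then so are its residues.
\end{lemma}
\begin{proof}
We first show that a Zara graph without universal vertices is coconnected if and only if $M(C)$ is connected. If the graph is the join of two subgraphs, then $C$ meets both and every cocircuit $C\setminus x^\perp$ lies in one of them, so $M(C)$ is disconnected. Conversely, let $C=C_1\cup C_2$ be a partition such that every cocircuit lies in one part. Let $A_i$ consist of $C_i$ and of the vertices $x\notin C$ with $C\setminus x^\perp\subseteq C_i$. If $x\in A_1\setminus C$ and $y\in A_2\setminus C$, the generator $\langle x^\perp\cap C,x\rangle$ contains $C_2$, where $y$ already has $R$ non-neighbours. Hence $y\in x^\perp$, and the graph is the join of $A_1$ and $A_2$.

By induction it now suffices to prove the following: if $M=M(C)$ is connected of rank $r\geq2$ and $F$ is a flat of rank $1$, then $M/F$ is connected. Suppose that $M/F$ is the direct sum of two non-empty parts $A$ and $B$. The ranks of $A\cup F$ and $B\cup F$ add up to $r+1$. It follows that the hyperplanes of $M$ disjoint from $F$ are precisely the sets $H_A\cup H_B$, where $H_A$ and $H_B$ are hyperplanes of $A\cup F$ and $B\cup F$ disjoint from $F$. Therefore $\alpha=|A\setminus H_A|$ and $\beta=|B\setminus H_B|$ are constants, and $\alpha+\beta+|F|=R$.

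If $\alpha=0$, every cocircuit of $M$ is contained in $A$ or disjoint from it, against connectedness. So $\alpha>0$. Every element of $A$ lies in some $H_A$, hence there are at least two choices for $H_A$. Eliminating an element of $F$ between the two corresponding cocircuits of $A\cup F$ gives a cocircuit of $A\cup F$ which is disjoint from $F$ and has size at most $2\alpha$. It is a cocircuit of $M/F$, hence of $M$. Thus $R\leq2\alpha$. Likewise $R\leq2\beta$, contradicting $\alpha+\beta<R$.
\end{proof}

\begin{lemma}\label{perfect}
If $\Gamma$ is coconnected, then all matroids $M(C)$ have the same rank, and the size of a flat depends only on its rank.
\end{lemma}
\begin{proof}
We claim that all flats of rank $1$ have the same size. If $e=0$ they are generators, so let $e>0$. Then $\Gamma$ is connected. By Lemma \ref{matroid}, all vertices lie in the same number $N$ of generators. If there are $N_0$ generators in all, then $|x^\perp|N=KN+e(N_0-N)$. So $D:=|x^\perp|$ is constant and $D>K$. Put $s=|\langle x\rangle|$ and let $y\in x^\perp\setminus\langle x\rangle$. The residue of $\langle x\rangle$ is coconnected, so the number of generators on $x$ and $y$ is $N(K-s)/(D-s)$. This number determines $s$. By symmetry $|\langle y\rangle|=s$, and the claim follows.

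By the claim applied to residues, all flats covering a given flat have the same size. In a matroid, two proper flats of equal rank are linked by a sequence of flats of that rank in which consecutive terms have a common cover. This proves the lemma inside each generator, and hence for two generators sharing a hyperplane. Any two generators $C,C'$ are linked by such steps, since for $x\in C'\setminus C$ the generator $\langle x^\perp\cap C,x\rangle$ meets $C'$ in more vertices than $C$ does.
\end{proof}

For coconnected $\Gamma$ we have $\langle x\rangle=\{y\mid y^\perp=x^\perp\}$. Shrinking each of these flats to a vertex gives an irreducible Zara graph of the same rank, the {\em reduction} of $\Gamma$.

\subsection{Parameters and eigenvalues}\label{eig}

Let $\Gamma$ be irreducible of rank $r\geq 2$. The matroids $M(C)$ are designs, all of one type $(n_2,\dots,n_r)$, which we call the {\em type} of $\Gamma$. We have seen that $\Gamma$ is regular. Write its valency as $k=(K-1)(T+1)$. Every vertex lies in $N$ generators and every edge in $N'=N/(T+1)$ generators.

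Count the common neighbours of two vertices inside the generators through one of them. For the number $\lambda$ or $\mu$ of common neighbours of adjacent or non-adjacent vertices we find $\lambda N'=N'(K-2)+(N-N')(e-1)$ and $\mu N'=Ne$. Counting also the edges leaving a generator, we see that $\Gamma$ is strongly regular with $v$ vertices, where
\begin{equation}\label{par}
v=K(1+T\kappa_r),\qquad \lambda=K-2+T(e-1),\qquad \mu=e(T+1).
\end{equation}
In particular $T=R-2-\lambda+\mu$ is a positive integer. The eigenvalues other than $k$ are $R-1$ and $-T-1$. Since the adjacency matrix has trace zero, the multiplicity of $-T-1$ is
\begin{equation}\label{mult}
g=\frac{k+(v-1)(R-1)}{R+T}=\frac{(K-1)R(1+T\kappa_r)}{R+T}.
\end{equation}
Now $e(1+T\kappa_r)=e+T(K-1)\equiv-K(R-1)$ modulo $R+T$, so
\begin{equation}\label{int}
R+T\mid K(K-1)R(R-1).
\end{equation}
For a connected and coconnected strongly regular graph with eigenvalues $k>\theta>\tau$, the Krein condition states that $(\tau+1)(k+\tau+2\theta\tau)\leq(k+\tau)(\theta+1)^2$ (see \cite[Chapter 1]{BVM}). In our case it reads
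\begin{equation}\label{krein}
T(K-2e)\leq(K-2)R^2 .
\end{equation}

Fix a maximal chain of flats. For $2\leq j\leq r$, let $\Gamma_j$ be the reduction of the residue of its member of rank $r-j$. This is an irreducible Zara graph of type $(n_2,\dots,n_j)$, with constants $K_j$ and $e_j$, and all the above applies to it. Let $T_j$ be its parameter $T$ and put $t:=T_2$. For $j\geq3$, the vertices of $\Gamma_{j-1}$ are the $K_{j-1}(T_j+1)$ lines on a vertex of $\Gamma_j$. Comparison with \eqref{par} gives $T_j=T_{j-1}\kappa_{j-1}$. Moreover $n_2\geq2$, since the generators of $\Gamma_2$ are connected matroids. Using \eqref{krein} for $\Gamma_2$ as well, we obtain
\begin{equation}\label{Trec}
T_j=t\kappa_2\kappa_3\cdots\kappa_{j-1},\qquad 1\leq t\leq n_2^2 .
\end{equation}

\subsection{Recognition theorems}

The following results are used only in Subsection \ref{end}.

\begin{theorem}[Buekenhout and Shult \cite{BS}, Tits \cite{Tits}]\label{BST}
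Consider a finite partial linear space with at least three points on each line, in which every point is collinear with one or all points of each line and no point is collinear with all points. If it contains a singular subspace larger than a line, then it is a non-degenerate classical polar space.
\end{theorem}

\begin{theorem}[Cohen and Shult \cite{CS}]\label{CSt}
Consider a connected geometry of points, lines and planes, in which every line lies in a plane and the following hold.
\begin{itemize}
\item[{\rm (i)}] Two collinear points lie on a unique line, and three pairwise collinear points not on a line lie in a unique plane.
\item[{\rm (ii)}] Every plane is an affine plane.
\item[{\rm (iii)}] For a point $x$ and a plane $\pi$, the set $x^\perp\cap\pi$ is empty, a line or $\pi$.
\item[{\rm (iv)}] If $x^\perp\subseteq y^\perp$ then $x=y$.
\end{itemize}
Then the geometry is the complement of a hyperplane in a non-degenerate polar space.
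\end{theorem}

\begin{theorem}[\cite{CS}; also a case of {\cite[Theorem 1]{CGP}}]\label{hyp}
Every hyperplane of a finite non-degenerate classical polar space of rank at least $3$ is a hyperplane section of its universal embedding.
\end{theorem}

That embedding represents the polar space as a non-singular quadric, a Hermitian variety or, in odd characteristic only, a symplectic space.

\begin{theorem}[Seidel \cite{Seidel}]\label{Seid}
A connected and coconnected strongly regular graph with smallest eigenvalue $-2$ and more than $28$ vertices is a lattice graph or a triangular graph.
\end{theorem}

\section{Types of perfect matroid designs}\label{s3}

\subsection{Notation and preliminary results}

In this section $M$ is an arbitrary design of rank at least $4$. As far as the rank permits, we abbreviate
\[ c:=n_2,\quad b:=n_3,\quad a:=n_4,\quad z:=n_5,\qquad\text{so that } c\geq b\geq a\geq z. \]
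We also put
\[ P:=a(b+1)=e_4-1,\qquad \kappa:=\kappa_4=\frac{aK_3}{e_4},\qquad \xi:=\frac{P}{\kappa}=\frac{e_4e_3}{K_3}, \]
where $e_3=b+1$ and $K_3=bc+b+1$.

We use the standard variance argument for intersection numbers. In $M_j$, with $j\geq3$, fix a hyperplane $H$ and a point $p\notin H$. Let $X=|H\cap H'|$, where $H'$ is a uniformly random hyperplane on $p$. Any two points of $H$ span a plane with $p$. Hence
\[ \EE X=\frac{e_je_{j-1}}{K_{j-1}},\qquad \EE\,X(X-1)=\EE X\cdot\frac{(e_j-1)e_{j-2}}{K_{j-2}} . \]
If $X$ takes no value strictly between $u$ and $w$, then $\EE (X-u)(X-w)\geq0$, that is,
\begin{equation}\label{var}
\frac{e_je_{j-1}}{K_{j-1}}\left(u+w-1-\frac{(e_j-1)e_{j-2}}{K_{j-2}}\right)\leq uw .
\end{equation}
For $j=4$ we can take $u=1$ and $w=a+1$. By \eqref{mono}, $(e_4-1)e_2/K_2=ab/\kappa_3\leq ab/\kappa$. So
\begin{equation}\label{var4}
\xi\left(a+1-\frac{b}{b+1}\,\xi\right)\leq a+1 .
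\end{equation}
For $j=5$, inequality \eqref{var} becomes
\begin{equation}\label{var5}
e_5e_4\,(u+w-1-z\xi)\leq uwK_4 .
\end{equation}
In $M_5$, lines have $1+z$ points and planes have $1+z+za$ points.

\begin{lemma}\label{top}
If $M$ has rank at least $5$, $a\geq2$ and $c=b$, then $b=a$.
\end{lemma}
\begin{proof}
Suppose that $d:=b-a\geq1$. Since $M_3$ is a projective plane, two hyperplanes of $M_5$ with a common line meet in a plane. So \eqref{var5} holds with $u=1$ and $w=1+z+za$. We have $K_3=b^2+b+1$, and \eqref{rec} gives
\[ w-z\xi=1+\frac{zbd}{K_3},\qquad wK_4-e_5e_4=ab\bigl(b+z(d-1)\bigr). \]
Thus \eqref{var5} says that $zd\,e_5e_4\leq aK_3(b+z(d-1))$, whence $d\,e_5e_4\leq aK_3(a+2d-1)$. On the other hand
\[ e_5e_4\geq(P+2)(P+1)>P(P+3)=a(aK_3+ab+3b+3). \]
Therefore $d(ab+3b+3)<K_3\bigl(1-(d-1)(a-2)\bigr)\leq K_3$. But $d(a+2)\geq b+1$, so $d(ab+3b+3)\geq b(b+1)+3>K_3$, a contradiction.
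\end{proof}

The divisibility argument in the next proof is the classical one for locally projective spaces; compare Doyen and Hubaut \cite{DH}.

\begin{corollary}\label{down}
Let $q\geq2$. No design has type $(q,q,q-1,n)$. If $c=b=a=q$, then $M$ has type $(q,\dots,q)$ or $(q,\dots,q,q-1)$.
\end{corollary}
\begin{proof}
For $q\geq3$ the first claim follows from Lemma \ref{top}. The type $(2,2,1,1)$ would give $h_5=126/5$.

Consider now a design of type $(q,q,q,n)$ with $n<q$. Here $e_5=1+n[3]$ divides $K_5h_4=K_5[4]$, hence also $K_5\cdot n[4]=K_5(K_5-1)$. As $K_5=qe_5-(q-1-n)$, it divides $(q-1-n)(q-n)$. Since $e_5>q^2$, this forces $n=q-1$. The second claim follows by applying these two facts to blocks of four consecutive entries.
\end{proof}

\begin{lemma}\label{gap}
If $a\geq2$ and $c>b$, then $c\geq b+3$ and $\xi<a$.
\end{lemma}
\begin{proof}
If $c=b+2$, then \eqref{div} gives $b+1\mid2$, which is false. If $c=b+1$, then $e_4=ac+1$ divides $K_4h_3=(ac^2+1)c(c+1)$, hence $c(c^2-1)$. Multiplying by $a^3$, we see that $ac+1$ divides $a^2-1$. This is impossible, as $0<a^2-1<ac$. So $c\geq b+3$ and $K_3\geq b^2+4b+1$. Then $e_4e_3=a(b+1)^2+b+1<aK_3$.
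\end{proof}

\begin{lemma}\label{small}
Let $M$ have rank at least $5$ and let $c>b$. If $a\geq4$, or if $a=3$ and $z\geq2$, then $\xi<(a-1)/(a-2)$.
\end{lemma}
\begin{proof}
We apply \eqref{var5} with $u=1+z$ and $w=1+z+za$. Since $\xi<a<e_4$, we have $\xi K_4=\xi+Pe_4<e_4^2$, so $e_5e_4>z\xi K_4$. The bracket in \eqref{var5} is positive. Hence $z\xi(u+w-1-z\xi)<uw$, which means that the concave function
\[ f(s):=(zs-u)(w-zs)-zs \]
is negative at $\xi$. Under our hypotheses, both
\[ f(a-1)=2z^2a-4z^2-3z-1\qquad\text{and}\qquad f(a)=z^2a-(z+1)^2 \]
are non-negative. Therefore $\xi<a-1$.

By \eqref{var4}, the concave function $s(a+1-s)-(a+1)$ is also negative at $\xi$. Its values at $(a-1)/(a-2)$ and $a-1$ are $(a-3)/(a-2)^2$ and $a-3$. Both are non-negative, and the conclusion follows.
\end{proof}

\begin{lemma}\label{proj}
Let $q\geq2$.
\begin{itemize}
\item[{\rm (i)}] If $c>b=a=q$, then $c=q[\ell]$ for some $\ell\geq2$, and $\kappa>q^\ell$.
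\item[{\rm (ii)}] If $b>a=z=q$, then $b=q[\ell]$ and $e_5=[\ell+3]$ for some $\ell\geq2$, and $\kappa>q^{2\ell}$.
\end{itemize}
\end{lemma}
\begin{proof}
If the type of a design ends with $q,q$, its planes are projective planes of order $q$. By the Veblen--Young theorem its points and lines form a projective space of order $q$, and its flats are subspaces.

In (i) this applies to $M_4$. So $K_4=[\ell+3]$ for some $\ell$, and $c=(K_4-[3])/q^2=q[\ell]$. Then $\ell\geq2$ and $\kappa=q[\ell+2]/[3]>q^\ell$.

In (ii) it applies to $M_5$, and (i) applied to a hyperplane gives the values of $b$ and $e_5$. The $c+1$ hyperplanes on a plane induce a spread of $\ell$-dimensional vector subspaces in the quotient by that plane. The quotient thus has dimension $m\ell$ for some $m\geq2$. If $m=2$ then $c=q^\ell<b$. So $m\geq3$ and $\kappa=q[m\ell+1]/[\ell+2]>q^{2\ell}$.
\end{proof}

\subsection{Two lower bounds for $\kappa$}

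\begin{prop}\label{lower}
Let $M$ have rank at least $6$, with $a\geq2$, $c>a$ and $b>z$. Put $E:=e_5+2=zP+z+3$.
\begin{itemize}
\item[{\rm (i)}] If $n_6\geq2$, then $\kappa^2>z(z+2)ab$.
\item[{\rm (ii)}] In any case $E\geq12$ and $\kappa^3>E^2$.
\end{itemize}
\end{prop}
\begin{proof}
By Lemma \ref{top} we have $c>b$. By Corollary \ref{down}, applied to the block $(b,a,z,n_6)$, we have $(b,a,z)\neq(2,2,1)$. Hence $b\geq3$, $P\geq8$ and $E\geq12$. We distinguish three cases.

\medskip\noindent{\em Case 1: $b>a=z$.} Put $q=a$ and use Lemma \ref{proj}(ii). Then
\[ z(z+2)ab=q^3(q+2)[\ell]<q^{\ell+5}\leq q^{4\ell}<\kappa^2 \]
and $E\leq q^{\ell+3}+1<q^{3\ell}<\kappa^{3/2}$.

\medskip\noindent{\em Case 2: $b=a>z$.} Lemma \ref{proj}(i) gives $\kappa>a^2$. As $z(z+2)<a^2$, claim (i) holds. Corollary \ref{down}, applied to $(b,a,z,n_6)$, gives $z\leq a-2$. So $E=z(a^2+a+1)+3<a^3$, which proves (ii).

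\medskip\noindent{\em Case 3: $b>a>z$.} If $n_6\geq2$, Lemma \ref{gap} applied to $(a,z,n_6)$ gives $a\geq z+3\geq 5$. By Lemma \ref{small},
\[ \kappa>P(a-2)/(a-1)>(b+1)(a-2)\geq(b+1)(z+1), \]
and (i) follows.

We turn to (ii). Recall that $a+1\mid b(b+1)$. If $z\geq2$, Lemma \ref{gap} applied to $(b,a,z)$ also gives $b\geq a+3$.

Suppose first that $z\geq2$ and $a\geq5$. Then $P\geq a(a+4)$, so $E\leq(a-1)P+a+2<P(a-1+1/a)$. Since $a(a-2)^3-(a-3)(a-1)^3=2a-3>0$, Lemma \ref{small} yields
\[ \kappa^3>P^3\,\frac{a-3}{a}\geq P^2(a+4)(a-3)\geq P^2(a^2-2a+3)>E^2 . \]

If $(b,a,z)=(3,2,1)$, then $c\geq7$ by Lemma \ref{gap} and \eqref{div}. So $\kappa\geq50/9$ and $\kappa^3>144=E^2$.

The table lists all remaining possibilities.
\[
\begin{array}{c|c|c|c|c|c|c}
\text{row}& a & z & b & \kappa> & E\leq & P\geq\\ \hline
1& 4 & 2,3 & b\geq9 & 2P/3 & 3P+6 & 40\\
2& \geq4 & 1 & b\geq5 & 2P/3 & P+4 & 24\\
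3& 3 & 2 & b\geq12 & P/2 & 2P+5 & 39\\
4& 3 & 1 & b\geq11 & P/3 & P+4 & 36\\
5& 3 & 2 & 7\leq b\leq11 & 5P/8 & 2P+5 & 24\\
6& 3 & 1 & 4\leq b\leq8 & 5P/8 & P+4 & 15\\
7& 2 & 1 & b\geq5 & P/2+1 & P+4 & 12
\end{array}
\]
The bound for $\kappa=P/\xi$ comes from Lemma \ref{small} in rows 1--3 and from Lemma \ref{gap} in row 4. In row 7, Lemma \ref{gap} gives $\kappa\geq2(b^2+4b+1)/(2b+3)>b+2$.

For rows 5 and 6 consider the concave function $\psi(s)=s(4-bs/(b+1))-4$. By \eqref{var4}, $\psi(\xi)\leq0$. In both rows $\psi(8/5)>0$. In row 5 we know that $\xi<2$, and $\psi(2)>0$. In row 6 we know that $\xi<3$, and $\psi(3)\geq0$. So $\xi<8/5$ in both rows.

In each row, the cube of the bound for $\kappa$ divided by the square of the bound for $E$ increases with $P$. At the least value of $P$ these quotients are at least
\[ \frac{18962}{15876},\quad\frac{4096}{784},\quad\frac{7414}{6889},\quad\frac{1728}{1600},\quad\frac{3375}{2809},\quad\frac{823}{361},\quad\frac{343}{256}. \]
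All of them exceed $1$, and (ii) is proved.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s4}

From now on $\Gamma$ satisfies the hypotheses of Theorem \ref{main}. Thus $r\geq7$, or $r=6$ and $n_6\geq2$. We keep the notation of Subsection \ref{eig} and apply that of Section \ref{s3} to a generator of $\Gamma$.

\subsection{Two upper bounds for $\kappa$}

\begin{lemma}\label{thick}
If $n_6\geq2$, then $t\kappa^2<z(z+2)ab$.
\end{lemma}
\begin{proof}
We work in $\Gamma_6$. Let $A$ be its adjacency matrix and $k$ its valency, and put $n=n_6$. Fix a vertex $x$. The lines on $x$ partition the neighbours of $x$ into cliques of size $n$, and two of these cliques are joined by all possible edges or by none.

Let $W$ be the space of real vectors which are supported on the neighbours of $x$ and have sum zero on each of these cliques. Then $\dim W=k(n-1)/n$, and ${\bf w}^{\top}A{\bf w}=-{\bf w}^{\top}{\bf w}$ for all ${\bf w}\in W$. So $W$ meets the eigenspace of $R_6-1$ trivially. It is also orthogonal to the all-one vector. Hence $\dim W$ is at most the multiplicity $g$ of the remaining eigenvalue. By \eqref{mult}, and because $\kappa_6\geq1$,
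\[ \frac{n-1}{n}\leq\frac gk=\frac{R_6(1+T_6\kappa_6)}{(R_6+T_6)(T_6+1)}<\frac{R_6\kappa_6}{T_6}. \]
Now $R_6=cbazn$, while $T_6=tc\kappa_3\kappa_4\kappa_5\geq tc\kappa^2\kappa_6$ by \eqref{Trec} and \eqref{mono}. Therefore $t\kappa^2<zab\,n^2/(n-1)$. Finally, $n^2/(n-1)\leq n+2\leq z+2$.
\end{proof}

\begin{lemma}\label{thin}
Let $n_6=1$, and put $E=e_5+2$ and $R=R_5$. Then
\begin{equation}\label{k7}
T_5\left(1-\frac3R-\frac{E(E-3)}{R^2}\right)\leq(E-1)(E-2).
\end{equation}
If $E\geq12$, then $\kappa^3<E^2$.
\end{lemma}
\begin{proof}
Here $r\geq7$ and $n_7=1$. So $e_7=E$, $R_7=R$ and $K_7=R+E=K_5+2$. By \eqref{Trec},
\[ T_7=T_5\,\frac{K_7-3}{E-2}\cdot\frac{K_7-2}{E-1}. \]
Condition \eqref{krein} for $\Gamma_7$ thus reads $T_5(R+E-3)(R-E)\leq(E-1)(E-2)R^2$, which is \eqref{k7}.

Suppose that $E\geq12$ and $\kappa^3\geq E^2$. Then $\kappa>5$ and
\[ R=z(K_4-e_4)>(\kappa-1)ze_4=(\kappa-1)(E-3)>\tfrac35\kappa E>3E . \]
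Hence $3E^2/R<E$ and $E^4/R^2<\frac{25}{9}E^{2/3}<\frac{25}{18}E$. Since $T_5\geq\kappa^3\geq E^2$, the left side of \eqref{k7} exceeds $E^2-\frac{43}{18}E$. This is larger than $(E-1)(E-2)$, a contradiction.
\end{proof}

\subsection{The type of $\Gamma$}

\begin{theorem}\label{types}
The type of $\Gamma$ is $(q,\dots,q)$ or $(q,\dots,q,q-1)$ for some $q\geq2$, or $(2,1,\dots,1)$.
\end{theorem}

By Corollary \ref{down}, this follows from the next three lemmas.

\begin{lemma}
If $a\geq2$, then $c=b=a$.
\end{lemma}
\begin{proof}
Suppose that $c>a$. If $b>z$, then Proposition \ref{lower} contradicts Lemma \ref{thick} when $n_6\geq2$ and Lemma \ref{thin} when $n_6=1$. So $b=a=z=:q$.

We have $n_6\geq2$. Indeed, this is a hypothesis if $r=6$, and otherwise Corollary \ref{down} applied to $(b,a,z,n_6,n_7)$ gives $n_6=q$. By Lemma \ref{proj}(i), $c=q[\ell]$ with $\ell\geq2$, and Lemma \ref{thick} gives $tq^{2\ell}<(q+2)q^3\leq2q^4$. Hence $t=1$ and $\ell=2$.

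Now $K_3=[4]$, $e_3=q+1$, $R_3=q^2(q+1)$ and $T_3=q(q+1)$. The multiplicity \eqref{mult} for $\Gamma_3$ equals
\[ \frac{q^2[3]\,(1+q^2[3])}{q+1}. \]
The numerator is congruent to $2$ modulo $q+1$. So this is not an integer, a contradiction.
\end{proof}

\begin{lemma}
If $a=1$, then $b=1$.
\end{lemma}
\begin{proof}
Suppose that $b\geq2$. Lemma \ref{thin} applies, with
\[ E=b+5,\qquad R=bc,\qquad \kappa=\frac{bc+b+1}{b+2}>b-1,\qquad T_5=t\,\frac{bc(c+1)(bc+b+1)}{(b+1)(b+2)} . \]
For $b\geq7$ we have $E\geq12$ and $(b-1)^3>(b+5)^2$, a contradiction. So $b\leq6$.

For $(b,c)=(2,2),(2,3),(3,3),(3,4),(4,4)$, formula \eqref{rec} gives respectively
\[ h_5=\frac{14\cdot9}{5},\quad h_7=\frac{132\cdot13}{7},\quad h_4=\frac{13\cdot14}{5},\quad h_6=\frac{204\cdot19}{7},\quad h_7=\frac{759\cdot25}{9}, \]
and none of these is an integer. In view of \eqref{div}, either $(b,c)=(2,5)$ or $c\geq c_0$, where $c_0$ is given below.
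\[
\begin{array}{l|ccccc}
b & 2&3&4&5&6\\ \hline
c_0 & 6&7&5&5&6\\
\text{left side of \eqref{k7} for $c=c_0$ and $t=1$, rounded down} & 58&160&71&85&164\\
\text{right side of \eqref{k7}} & 30&42&56&72&90
\end{array}
\]
For $c\geq c_0$ the left side increases with $c$ and $t$, while the right side depends only on $b$. So $(b,c)=(2,5)$. Then \eqref{k7} reads $273t/10\leq30$, whence $t=1$. Now $\Gamma_6$ has $K_6=16$, $R_6=10$ and $T_6=182$. By \eqref{int}, $192$ divides $21600$, which is false.
\end{proof}

\begin{lemma}
If $b=1$, then $c=2$.
\end{lemma}
\begin{proof}
Again $r\geq7$. We have $K_j=c+j-1$, $e_j=j-1$, $R_j=c$ and $T_j=t\binom{c+j-3}{j-2}$. Condition \eqref{krein} for $\Gamma_6$ reads $t(c+1)(c+2)(c-5)\leq24c$, so $c\leq7$. For $c=3,4,5,6,7$, condition \eqref{int} for $\Gamma_7$ gives respectively
\[ 7t+1\mid144,\quad 14t+1\mid270,\quad 126t+5\mid2200,\quad 42t+1\mid660,\quad 66t+1\mid936 . \]
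The only solutions with $t\geq1$ are $(c,t)=(3,1),(3,5),(4,1)$. For these, condition \eqref{int} for $\Gamma_6$ gives $18\mid336$, $78\mid336$ and $39\mid864$. All three are false.
\end{proof}

\subsection{Identification of $\Gamma$}\label{end}

We go through the three types of Theorem \ref{types}. In the first two, we regard $\Gamma$ as a geometry whose points, lines and planes are the flats of rank $1$, $2$ and $3$.

\paragraph{Type $(q,\dots,q)$.} Every generator $C$ is a projective space with $[r]$ points. For $x\notin C$, the set $x^\perp\cap C$ is a subspace with $[r-1]$ points, hence a projective hyperplane. So every point is collinear with one or all points of each line. There is no universal vertex, and Theorem \ref{BST} gives (a).

\paragraph{Type $(q,\dots,q,q-1)$.} The planes are $2$-$(q^2,q,1)$ designs, that is, affine planes. Contracting a point of a generator gives a projective space. So a hyperplane of a generator which meets one of its planes contains a line of that plane. This is condition (iii) of Theorem \ref{CSt}. Conditions (i) and (iv) follow from Lemma \ref{matroid} and irreducibility.

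Hence $\Gamma$ is the collinearity graph of $\Delta\setminus H$, where $H$ is a hyperplane of a non-degenerate polar space $\Delta$. The lines of $\Delta$ have $q+1$ points, and its residues at points outside $H$ are finite of rank $r-1$. So $\Delta$ is a finite classical polar space of rank $r$ over $\FF_q$. Each of its singular subspaces of rank $r-1$ lies in $t+1$ maximal ones.

The generators of $\Gamma$ are the sets $S\setminus H$, where $S$ is a maximal singular subspace of $\Delta$ not contained in $H$. Fix such an $S$ and let $S'$ be another maximal singular subspace on $S\cap H$. A point of $S'\setminus H$ would have no neighbour in $S\setminus H$, whereas $e>0$. Therefore all $t$ choices for $S'$ lie in $H$.

By Theorem \ref{hyp}, either $H=p^\perp$ for a point $p$ of $\Delta$, or $H$ is a non-degenerate hyperplane section. In the first case $S'$ must be spanned by $S\cap H$ and $p$. So $t=1$ and $\Delta=Q^+(2r-1,q)$. The complement of $p^\perp$ in this quadric is $VO^+_{2r-2}(q)$, which gives (b).

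In the second case $H$ has rank $r$, and each of its singular subspaces of rank $r-1$ lies in $t$ maximal ones. The non-degenerate hyperplane sections of full rank are
\[ Q^+(2r-1,q)\subset Q(2r,q),\quad Q(2r,q)\subset Q^-(2r+1,q),\quad H(2r-1,q)\subset H(2r,q), \]
the last with $q$ a square. In each of them the number in question is $t/q+1$. So $t=t/q+1$, which forces $q=t=2$. Thus $\Gamma$ is the collinearity graph of $Q(2r,2)\setminus Q^+(2r-1,2)$, namely $NO^+_{2r}(2)$. This gives (c).

\paragraph{Type $(2,1,\dots,1)$.} Here $r\geq7$, $K=r+1$ and $R=2$. By \eqref{par} and \eqref{Trec}, $v=(r+1)(1+tr)\geq64$. The complement of $\Gamma$ has smallest eigenvalue $-R=-2$. By Theorem \ref{Seid} it is $L_2(m)$ or $T(m)$ for some $m$. In the first case $m=K$, which gives (d).

In the second case the generators are the maximal matchings of the complete graph on $m$ vertices. If $m$ were odd, an edge through the unmatched vertex would meet only one edge of the matching, against $R=2$. So $m=2K$, which gives (e). This proves Theorem \ref{main}. \hfill$\Box$

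\end{document}
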